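\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QZ}{\mathbb Q/\mathbb Z}
\newcommand{\wG}{\widetilde G}
\newcommand{\hG}{\widehat G}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title[A short proof of the Bogomolov--Kulikov theorem]
{A short proof of the Bogomolov--Kulikov theorem on the ambiguity index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{BK}, Bogomolov and Kulikov showed that the ambiguity index
$a_{(G,O)}$ of an equipped finite group lies between the orders of the
Bogomolov multiplier and the Schur multiplier of $G$, and that the
lower bound is attained for $O=G\setminus\{1\}$. We give a short proof
of this theorem, which exhibits the three numbers as the indices of
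three nested subgroups in the numerator of Hopf's formula. It also
gives the exact value of $a_{(G,O)}$ for every $O$.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a finite group $G$ with a generating set
$O=C_1\cup\dots\cup C_m$ which is a union of $m$ distinct conjugacy
classes. Following Kulikov \cite{Ku}, we call $(G,O)$ an {\it equipped
group}. Its {\it $C$-group} is
\begin{equation}\label{rel}
\wG=\langle\, y_g,\ g\in O \mid
y_gy_hy_g^{-1}=y_{ghg^{-1}}\ \text{ for } g,h\in O\,\rangle .
\end{equation}
The rule $y_g\mapsto g$ defines an epimorphism $\beta:\wG\to G$, and
the {\it ambiguity index} $a_{(G,O)}$ is the order of the group
$$A_{(G,O)}=\ker\beta\cap[\wG,\wG].$$

This number comes from the theory of Hurwitz spaces. Take the space of
marked coverings of a fixed curve with Galois group $G$ and local
monodromies in $O$, exactly $\tau_i$ of which lie in $C_i$. By
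\cite{KK}, if this space is non-empty and all $\tau_i$ are large, then
it has $a_{(G,O)}$ irreducible components.

The {\it Bogomolov multiplier} $B_0(G)$, introduced in \cite{Bo}, is
the intersection of the kernels of the restriction maps
$H^2(G,\QZ)\to H^2(H,\QZ)$ over all abelian subgroups $H\subset G$. We
write $b_0(G)$ for its order and $h_2(G)$ for the order of the Schur
multiplier $H_2(G,\Z)$.

Our purpose is to give a short proof of the following result.

\begin{thm}[Bogomolov--Kulikov \cite{BK}]\label{main}
Every equipped finite group $(G,O)$ satisfies
$$b_0(G)\leq a_{(G,O)}\leq h_2(G).$$
Moreover, $a_{(G,G\setminus\{1\})}=b_0(G)$.
\end{thm}

Several approaches to $A_{(G,O)}$ are known. The proof in \cite{BK}
starts from a free presentation $G=\F/R$ and descends from $\F/[\F,R]$
to $\wG$ through a chain of $C$-groups, controlling each step by means
of $C$-graphs; its lower bound also uses a monotonicity result from
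\cite{Ku}. Ellenberg, Venkatesh and Westerland \cite[\S 7]{EVW} (see
also Wood \cite{W}) determine the whole group $\wG$ by building a fibre
product from a Schur cover and verifying a universal property for it.
L\"onne \cite{L} identifies $A_{(G,O)}$ with a quotient of $H_2(G,\Z)$
defined by conjugation relations. Recently Maassarani \cite{Ma} treated
the case $O=G$, which is equivalent to the last assertion of Theorem
\ref{main}, by combining the inflation--restriction sequence with
projective representations and symmetric cocycles.

The point of the present proof is that one need not compute any kernel
or construct any model of $\wG$. Let $E$ be the quotient of $\F$ in
which lifts of $g\in O$ are declared to commute with lifts of the
elements of the centralizer of $g$. In general $E$ is not isomorphic to
$\wG$. But there are evident homomorphisms $E\to\wG$ and $\wG\to E$,
and for central extensions of $G$ this alone forces the commutator
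subgroups to be isomorphic. Theorem \ref{main} then reduces to two
inclusions between subgroups of $\F$. From homological algebra we need
only Hopf's formula and the duality between $H_2$ and $H^2$, both of
which are also used in \cite{BK}.

The individual ingredients are not new. Lemma \ref{two} is a classical
device in the theory of central extensions, going back to Schur. The
lifting of conjugacy classes which gives the map $\wG\to E$ occurs in
the Conway--Parker argument \cite[Appendix]{FV} and in
\cite{EVW,W,Ma}. Extensions in which all commuting pairs lift to
commuting pairs are studied in \cite{JM}, and Lemma \ref{B0} is
Moravec's Hopf-type formula \cite{Mo}. All of these ingredients are
proved below in the form in which we use them.

Section \ref{sec1} compares $E$ with $\wG$, and Section \ref{sec2}
deduces Theorem \ref{main}. Section \ref{sec3} is not needed for that
theorem. It shows that the same comparison yields the exact formulas
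for $a_{(G,O)}$ found in \cite{BK} and the description of $\wG$ found
in \cite{EVW,W}.

Throughout, $[u,v]=uvu^{-1}v^{-1}$. If a group is given with a
projection to $G$, then $\bar u$ denotes the image in $G$ of its
element $u$. A homomorphism {\it over $G$} is one that commutes with
the projections.

\section{Central extensions and their commutator subgroups}\label{sec1}

\begin{lem}\label{two}
Let $E_1$ and $E_2$ be central extensions of $G$. Any two homomorphisms
$\kappa:E_1\to E_2$ and $\sigma:E_2\to E_1$ over $G$ restrict to
mutually inverse isomorphisms between $[E_1,E_1]$ and $[E_2,E_2]$.
\end{lem}

\begin{proof}
The endomorphisms $\sigma\kappa$ and $\kappa\sigma$ change each element
only by a central factor, so they fix every commutator.
\end{proof}

Let $\F$ be the free group on letters $x_g$, $g\in O$, and let $R$ be
the kernel of the projection $\F\to G$, $x_g\mapsto g$. For a union $S$
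of conjugacy classes of $G$, put
$$N_S=\langle\,[u,v]\mid u,v\in\F,\ \ \bar u\in S,\ \
\bar u\bar v=\bar v\bar u\,\rangle\subset R\cap[\F,\F].$$
This subgroup is normal in $\F$, since its set of generators is
invariant under conjugation. We write
$$M_S=(R\cap[\F,\F])/N_S,\qquad E=\F/N_O.$$
As $[x_g,r]\in N_O$ for all $g\in O$ and $r\in R$, the group $E$ is a
central extension of $G$. Therefore
\begin{equation}\label{chain}
[\F,R]=N_{\{1\}}\subset N_O\subset N_G .
\end{equation}

\begin{thm}\label{key}
The groups $[\wG,\wG]$ and $[E,E]$ are isomorphic over $G$.
Consequently, $A_{(G,O)}\simeq M_O$.
\end{thm}

\begin{proof}
{\it A homomorphism $\kappa:E\to\wG$.} By (\ref{rel}) and induction on
the length of $w$,
$$wy_gw^{-1}=y_{\bar wg\bar w^{-1}}\qquad(w\in\wG,\ g\in O).$$
Thus $w$ commutes with $y_g$ whenever $\bar w$ commutes with $g$. In
particular $\ker\beta$ is central, so such a $w$ commutes with every
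lift of $g$. Hence the map $\F\to\wG$, $x_g\mapsto y_g$, kills $N_O$
and induces a homomorphism $\kappa$ over $G$.

{\it A homomorphism $\sigma:\wG\to E$.} For each $i$, lift one element
of $C_i$ to $E$ and let $D_i$ be the conjugacy class of this lift. The
projection $D_i\to C_i$ is onto. It is also injective: if $u\in D_i$
and $vuv^{-1}$ have the same image, then $\bar v$ commutes with
$\bar u\in O$, so $vuv^{-1}=u$ by the definition of $N_O$. Thus
$D=D_1\cup\dots\cup D_m$ contains exactly one element $t_g$ over each
$g\in O$. The element $t_gt_ht_g^{-1}$ belongs to $D$ and lies over
$ghg^{-1}$, so it equals $t_{ghg^{-1}}$. Hence $y_g\mapsto t_g$ defines
a homomorphism $\sigma$ over $G$.

By Lemma \ref{two}, $\sigma$ maps $[\wG,\wG]$ isomorphically onto
$[E,E]=[\F,\F]/N_O$. The kernels of the projections of these two groups
to $G$ are $A_{(G,O)}$ and $M_O$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec2}

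We use two textbook facts about a finite group $G$ (see
\cite[II.5, II.6, III.10, VI.7]{Br}).
\begin{itemize}
\item[(H)] {\it Hopf's formula.} If $G=\F/R$ with $\F$ any free group,
then
$$H_2(G,\Z)\simeq(R\cap[\F,\F])/[\F,R],$$
naturally with respect to homomorphisms of pairs $(\F,R)$.
\item[(D)] {\it Duality.} The group $H_2(G,\Z)$ is finite, and
$$H^2(G,\QZ)\simeq\Hom(H_2(G,\Z),\QZ),$$
naturally in $G$.
\end{itemize}
In the notation of Section \ref{sec1}, (H) identifies $H_2(G,\Z)$ with
$M_{\{1\}}$.

\begin{lem}[cf.\ \cite{Mo}]\label{B0}
We have $B_0(G)\simeq\Hom(M_G,\QZ)$, and so $b_0(G)=|M_G|$.
\end{lem}

\begin{proof}
Let $H\subset G$ be an abelian subgroup. Its preimage $\F_H\subset\F$
is a free group with $\F_H/R=H$ and $[\F_H,\F_H]\subset R$. By (H), the
image of $H_2(H,\Z)=[\F_H,\F_H]/[\F_H,R]$ in $H_2(G,\Z)$ is generated
by the classes of the commutators $[u,v]$ with $\bar u,\bar v\in H$.
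Two elements of $G$ commute exactly when they lie in a common abelian
subgroup, so these images together generate $N_G/[\F,R]$. By (D),
$B_0(G)$ is the group of characters of $H_2(G,\Z)$ which vanish on
$N_G/[\F,R]$.
\end{proof}

The inclusions (\ref{chain}) now give epimorphisms of finite groups
$$M_{\{1\}}\twoheadrightarrow M_O\twoheadrightarrow M_G .$$
By (H), Theorem \ref{key} and Lemma \ref{B0}, their orders are
$h_2(G)$, $a_{(G,O)}$ and $b_0(G)$ respectively. This proves both
inequalities. If $O=G\setminus\{1\}$, then $N_G=N_{\{1\}}N_O=N_O$, and
hence $a_{(G,O)}=b_0(G)$. Theorem \ref{main} is proved. \qed

\section{Other consequences of Theorem \ref{key}}\label{sec3}

\subsection{Exact formulas for the ambiguity index}
As in \cite{BK}, let $K_{(G,O)}$ be the subgroup of $H_2(G,\Z)$
generated by the classes of those commutators $[w,x_g]$, with $w\in\F$
and $g\in O$, which lie in $R$. Let $B_{(G,O)}\subset H^2(G,\QZ)$
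consist of the classes which vanish on all abelian subgroups
$\langle g,h\rangle$ with $g\in O$ and $h\in G$.

\begin{cor}[{\cite[\S\S 1, 4]{BK}}]
For every equipped finite group,
$$A_{(G,O)}\simeq H_2(G,\Z)/K_{(G,O)},\qquad
B_{(G,O)}\simeq\Hom(A_{(G,O)},\QZ).$$
In particular, $a_{(G,O)}=h_2(G)/|K_{(G,O)}|=|B_{(G,O)}|$.
\end{cor}

\begin{proof}
Modulo $[\F,R]$, a commutator $[u,v]$ depends only on $\bar u$ and
$\bar v$. Hence $K_{(G,O)}=N_O/[\F,R]$, and the first isomorphism is
Theorem \ref{key}.

If $H=\langle\bar u,\bar v\rangle$ is abelian, then $\F_H/[\F,R]$ is
generated by $u$, $v$ and central elements, and $[u,v]$ is central in
it. Its commutator subgroup, which is the image of $H_2(H,\Z)$, is
therefore generated by $[u,v]$. By (D), $B_{(G,O)}$ is the group of
characters of $H_2(G,\Z)$ which vanish on $N_O/[\F,R]$.
\end{proof}

\subsection{The structure of the $C$-group}
Let $\hG$ be a Schur cover of $G$, that is, a central extension whose
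kernel lies in $[\hG,\hG]$ and has order $h_2(G)$. Let $K\subset\hG$ be
the central subgroup generated by all $[u,v]$ with $\bar u\in O$ and
$\bar u\bar v=\bar v\bar u$, and put $\hG_O=\hG/K$. Map $\Z^m$ to
$G^{\rm ab}=G/[G,G]$ by sending the $i$-th basis vector to the image of
$C_i$.

\begin{cor}[\cite{EVW,W}]
The group $\wG$ is isomorphic to the fibre product
$\hG_O\times_{G^{\rm ab}}\Z^m$.
\end{cor}

\begin{proof}
Choose a homomorphism $\F\to\hG$ over $G$. Since commutators in $\hG$
depend only on images in $G$, it induces an epimorphism
$[\F,\F]/[\F,R]\to[\hG,\hG]$ which takes $N_O/[\F,R]$ onto $K$. This is
an isomorphism, because both groups have order $h_2(G)\,|[G,G]|$. So
the induced map $E\to\hG_O$ is an isomorphism on commutator subgroups,
and the same holds for its composition $\psi:\wG\to\hG_O$ with
$\sigma$.

By (\ref{rel}), the abelianization of $\wG$ is the map
$\tau:\wG\to\Z^m$ which sends $y_g$, $g\in C_i$, to the $i$-th basis
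vector. The pair $(\psi,\tau)$ maps $\wG$ to the fibre product, which
is an extension of $\Z^m$ with kernel
$\ker(\hG_O\to G^{\rm ab})=[\hG_O,\hG_O]$. This map induces the
identity on $\Z^m$ and an isomorphism on the kernels, so it is an
isomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} F.A. Bogomolov, {\it The Brauer group of quotient spaces
by linear group actions}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 51}
(1987), 485--516.

\bibitem{BK} F.A. Bogomolov and Vik.S. Kulikov, {\it The ambiguity
index of an equipped finite group}, arXiv:1404.5763.

\bibitem{Br} K.S. Brown, {\it Cohomology of groups}, Graduate Texts in
Mathematics {\bf 87}, Springer, 1982.

\bibitem{EVW} J.S. Ellenberg, A. Venkatesh and C. Westerland, {\it
Homological stability for Hurwitz spaces and the Cohen--Lenstra
conjecture over function fields, II}, arXiv:1212.0923v1.

\bibitem{FV} M.D. Fried and H. V\"olklein, {\it The inverse Galois
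problem and rational points on moduli spaces}, Math. Ann. {\bf 290}
(1991), 771--800.

\bibitem{JM} U. Jezernik and P. Moravec, {\it Commutativity preserving
extensions of groups}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 148}
(2018), 575--592.

\bibitem{Ku} Vik.S. Kulikov, {\it Factorizations in finite groups},
Sb. Math. {\bf 204} (2013), 237--263.

\bibitem{KK} Vik.S. Kulikov and V.M. Kharlamov, {\it Covering
semigroups}, Izv. Math. {\bf 77} (2013), 594--626.

\bibitem{L} M. L\"onne, {\it Branch stabilisation for the components of
Hurwitz moduli spaces of Galois covers}, arXiv:1904.12917.

\bibitem{Ma} M. Maassarani, {\it On irreducible representations of
conjugacy quandles}, arXiv:2604.22078; see also {\it On quandle linear
representations}, arXiv:2605.12692.

\bibitem{Mo} P. Moravec, {\it Unramified Brauer groups of finite and
infinite groups}, Amer. J. Math. {\bf 134} (2012), 1679--1704.

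\bibitem{W} M.M. Wood, {\it An algebraic lifting invariant of
Ellenberg, Venkatesh, and Westerland}, Res. Math. Sci. {\bf 8} (2021),
Paper No. 21.

\end{thebibliography}

\end{document}
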